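\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Self-dual representations of $\GL_m(D)$]{Self-dual representations of $\GL_m(D)$: \\ A local computation of the sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

An irreducible selfdual complex representation $\rho$ has an invariant bilinear form, unique up to a scalar. Its {\it sign} $c(\rho)$ is $+1$ if the form is symmetric ($\rho$ is {\it orthogonal}), and $-1$ if it is alternating ($\rho$ is {\it symplectic}).

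Let $k$ be a local field of characteristic $0$, and $D$ a central division algebra over $k$ of index $r$. Put $G=\GL_m(D)$, $n=mr$ and $G'=\GL_n(k)$, and write $Z=k^\times$ for the center of either group. A discrete series representation $\pi$ of $G$ has a Jacquet--Langlands transfer $\pi'$ to $G'$, and hence a Langlands parameter $\sigma$. This is an irreducible $n$-dimensional representation of $W_k\times{\rm SL}(2,\C)$, or of $W_k$ if $k$ is archimedean, and it is selfdual exactly when $\pi$ is. We give a new proof of the following theorem of Prasad and Ramakrishnan \cite{PR}.

\begin{thmA}
For every irreducible selfdual discrete series representation $\pi$ of $\GL_m(D)$, with parameter $\sigma$,
$$(-1)^m c(\pi)\,=\,(-1)^n c(\sigma)^m.$$
\end{thmA}

\begin{corB}
Let $D$ have index $n$. An irreducible selfdual representation of $D^\times$ is orthogonal if $n$ is odd, and has the sign opposite to that of its parameter if $n$ is even.
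\end{corB}

The proof in \cite{PR} is global. It makes $\pi$ a local component of a {\it selfdual} automorphic representation, and a product formula then carries the sign to a place where it can be computed by hand. In the 2008 version this takes the functorial transfer from classical groups, base change from unitary groups, the residual spectrum and the global Jacquet--Langlands correspondence. Other methods reach special cases. Bushnell and Henniart \cite{BH} treat $D^\times$ locally for $n$ odd. Mieda \cite{Mi} uses the Lubin--Tate tower to treat $D^\times$ when $D$ has invariant $1/n$ and $\pi'$ is supercuspidal; a program of this kind, due to Fargues, is mentioned in \cite{PR}. The conjugate selfdual analogue for all inner forms is due to Takanashi \cite{Ta}.

Our argument stays over $k$. It involves no globalization and no explicit case of either correspondence, and it does not separate the supercuspidal representations from the rest of the discrete series. For $m=1$ the sign is given by the Frobenius--Schur formula $c(\pi)=\int_{G/Z}\tr\pi(g^2)\,dg$. Our main tool is a version of that formula for any $m$, with $k$ non-archimedean.

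\begin{thmC}
For $\pi$ as in Theorem A and all large $e$,
$$c(\pi)\,=\,\sum_F(-1)^{\dim F}\int_{G_F/Z}\sgn_F(g)\,\tr\big(g^2\mid\pi^{U_F^{(e)}}\big)\,dg.$$
Here $F$ runs over the facets of the building modulo $G$, with stabilizer $G_F$, orientation character $\sgn_F$ and congruence subgroups $U_F^{(e)}$.
\end{thmC}

Theorem A is deduced as follows. On elements which are compact modulo $Z$, the character of $\pi'$ is a locally constant function plus a combination of induced characters. By Theorem C, the first part contributes $(-1)^{n-m}E$ to $c(\pi)$, for a number $E$ independent of the inner form. In the second part only the terms $\tau\times\tau^\vee$ contribute, and these transfer to $G$ only for $m$ even. If $N$ is the sum of their coefficients, we find
$$c(\pi)=(-1)^{n-m}E\quad(m\text{ odd}),\qquad c(\pi)=E+2N\quad(m\text{ even}).$$
The split group gives $E+2N=1$. A parallel computation shows that $N$ counts the linear periods of $\pi'$, so that $N$ is $1$ for $\sigma$ symplectic and $0$ otherwise. Hence $E=c(\sigma)$.

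The parameter enters only in this last step, through the known criterion for linear periods (Theorem \ref{linear}). That criterion concerns the split group alone and does not involve $c(\pi)$. We quote it, as we do the two correspondences; the published proofs of all three use global methods.

Theorem C is modelled on the Euler--Poincar\'e formulas of Kottwitz \cite{Ko} and of Schneider and Stuhler \cite{SS}. Replacing a multiplicity by an Euler characteristic is an idea advocated by Prasad \cite{Pr}. The character formula of Beuzart-Plessis and Wan for Shalika models \cite{BW} guided the search for the term $N$, but is not used. Other borrowed arguments are credited where they occur.

\section{\bf Local results to be used}

Until the end of section 6, $k$ is non-archimedean, with uniformizer $\varpi$ and residue field of order $q$. Representations are smooth, discrete series need not be unitary, and compact groups have volume $1$. We write $\Theta_V$ for the character of $V$, $\Delta$ for the Weyl discriminant, $\ind$ for unnormalized compact induction, and $\Ind$ or $\times$ for normalized parabolic induction. We fix $\pi,\pi',\sigma$ as in Theorem A. The central character $\omega$ of $\pi$ and $\pi'$ corresponds to $\det\sigma$, and $\omega^2=1$.

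Let $\rH_i(L,-)$ be the derived functors of $L$-coinvariants (see \cite{BD}). They commute with direct limits, and vanish for $i>0$ if $L$ is compact or unipotent. If $z$ is central in $L$ and $z-1$ is invertible on $V$, then $\rH_*(L,V)=0$. For $L$ unimodular, Shapiro's lemma reads $\rH_*(L,\ind_S^LV)=\rH_*(S,V\otimes\delta_S^{-1})$, where $\delta_S=|\det{\rm Ad}|$.

\begin{thm}[\cite{DKV}]\label{JL}
There is a bijection $\tau\mapsto\tau'$ between the discrete series of $G$ and of $G'$ such that $\Theta_\tau(g)=(-1)^{n-m}\Theta_{\tau'}(g')$ for regular semisimple $g,g'$ with the same reduced characteristic polynomial. It commutes with twists and contragredients.
\end{thm}

\begin{thm}[Meyer \cite{Mey}]\label{meyer}
Let $\tau_1,\tau_2$ be discrete series representations of a reductive $p$-adic group $M$ with center $Z_M$, whose central characters are mutually inverse. Then $\rH_i(M/Z_M,\tau_1\otimes\tau_2)=0$ for $i>0$.
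\end{thm}

(The dual of this space is ${\rm Ext}^i(\tau_1,\tau_2^\vee)$, computed with fixed central character.) When $n=2l$, let $H\simeq\GL_l(k)\times\GL_l(k)$ be the centralizer in $G'$ of $\epsilon={\rm diag}(-1,1,\dots,-1,1)$.

\begin{thm}[{\cite[\S\S5--6]{Mat}, \cite{KR}}]\label{linear}
For $n$ even, $\Hom_H(\pi',\C)\neq0$ if and only if $L(s,\Lambda^2\sigma)$ has a pole at $s=0$, that is, if and only if $\sigma$ is symplectic.
\end{thm}

Let $X$ be the reduced building of $G$. For a facet $F$ and an integer $e\geq0$, let $U_F=U_F^{(e)}$ be the congruence subgroup of \cite{SS}. It is compact, open and normal in $G_F$, and it shrinks to $1$ as $e$ grows. Let $p_F$ denote averaging over $U_F$. A subcomplex of $X$ is {\it convex} if, with any two facets, it contains the intersection of all apartments through them.

\begin{thm}[{\cite{SS} for $\Sigma=X$; \cite[\S2]{MS} in general}]\label{resolution}
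Let $V$ be a representation of $G$, and $\Sigma\subset X$ a convex subcomplex. The chain complex of $\Sigma$ with coefficients $F\mapsto V^{U_F}$ is a resolution of $V_{\Sigma,e}=\sum_{x}V^{U_x}$, where $x$ runs over the vertices of $\Sigma$. If $\Sigma$ is finite, then $u_\Sigma=\sum_{F\subset\Sigma}(-1)^{\dim F}p_F$ is a projection of $V$ onto $V_{\Sigma,e}$.
\end{thm}

In the building of $G'$, let $X_H$ be the union of the apartments of the maximal split tori of $H$. Any two facets of $X_H$ lie in one of these apartments, so $X_H$ is convex. The group $H/Z$ acts on it with compact stabilizers and finitely many orbits of facets.

\begin{lemma}[{Kottwitz \cite[\S2]{Ko}}]\label{kottwitz}
Let $(L,\Sigma)$ be $(G,X)$ or $(H,X_H)$, and let $\phi$ be a locally constant class function on $L/Z$. Then
$$\sum_{F\in L\backslash\Sigma}(-1)^{\dim F}\int_{L_F/Z}\sgn_F(g)\phi(g)\,dg=\sum_T\frac1{|W(L,T)|}\int_{T/Z}|\Delta_L(t)|\,\phi(t)\,dt,$$
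where $T$ runs over the classes of maximal tori of $L$ with $T/Z$ compact. For $L=H$ there are no such tori, and the sum is $0$.
\end{lemma}

\begin{proof}
We recall the argument, since $H/Z$ has non-compact center. The left side is the integral of $\phi$ against $f=\sum_F(-1)^{\dim F}{\rm vol}(L_F/Z)^{-1}\sgn_F$, for any Haar measure on $L/Z$. Let $t$ be regular in a maximal torus $T$, and $\Lambda$ a torsion-free cocompact lattice in $T/Z$. If $tF=F$, then $(-1)^{\dim F}\sgn_F(t)=(-1)^{\dim F^t}$. So the integral of $f(g^{-1}tg)$ over $\Lambda\backslash(L/Z)$ is the Euler characteristic of $\Lambda\backslash\Sigma^t$. The fixed set $\Sigma^t$ is empty or contractible, and it is non-empty if $T/Z$ is compact. Thus we get $1$ if $\Lambda$ is trivial and $0$ otherwise. Now apply the Weyl integration formula.
\end{proof}

\section{\bf The sign as an Euler characteristic}

Let $V$ be a representation of $G$ of finite length with central character $\omega$. Then $G/Z$ acts on $V\otimes V$, commuting with the interchange $\iota$ of the two factors. Put
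$$\tilde c(V)=\sum_i(-1)^i\tr\big(\iota\mid\rH_i(G/Z,V\otimes V)\big).$$
The dual of $\rH_0$ is the space of invariant bilinear forms, so Theorem \ref{meyer} gives $\tilde c(\pi)=c(\pi)$. Theorem C is therefore a case of the following.

\begin{prop}\label{FS}
The space $\rH_*(G/Z,V\otimes V)$ is finite dimensional, and for large $e$,
$$\tilde c(V)=\sum_{F\in G\backslash X}(-1)^{\dim F}\int_{G_F/Z}\sgn_F(g)\tr(g^2\mid V^{U_F})\,dg.$$
\end{prop}

\begin{proof}
Take $e$ so large that $V_{X,e}=V$. The chain complex of $X$ with constant coefficients $V\otimes V$ is a projective resolution of the $G/Z$-module $V\otimes V$. By Theorem \ref{resolution}, so is its subcomplex with coefficients $V^{U_F}\otimes V$. Take coinvariants, noting that $(V^{U_F}\otimes V)_{U_F}=V^{U_F}\otimes V^{U_F}$. We find that the inclusion
$$\bigoplus_{F\in G\backslash X}(V^{U_F}\otimes V^{U_F}\otimes\sgn_F)_{G_F}\ \subset\ \bigoplus_{F\in G\backslash X}(V\otimes V\otimes\sgn_F)_{G_F}$$
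is a quasi-isomorphism. The smaller complex is finite dimensional and {\it stable under} $\iota$, so $\tilde c(V)$ is the alternating trace of $\iota$ on it. The formula follows from $\tr(\iota\circ(g\otimes g))=\tr(g^2)$.
\end{proof}

If $G=G'$, $n$ is even, $\omega=1$ and $\rH_*(H/Z,V)$ is finite dimensional, we define
$$\ell(V)=\sum_i(-1)^i\dim\rH_i(H/Z,V).$$

\begin{prop}\label{EPH}
If $\ell(V)$ is defined, then for large $e$,
$$\ell(V)=\sum_{F\in H\backslash X_H}(-1)^{\dim F}\int_{H_F/Z}\sgn_F(g)\tr(g\mid V^{U_F})\,dg.$$
\end{prop}

\begin{proof}
By Theorem \ref{resolution}, the right side is the Euler characteristic of $\rH_*(H/Z,V_e)$, where $V_e=V_{X_H,e}$. The $V_e$ increase to $V$. It suffices to show that each is a direct summand of the $H$-module $V$, for then the $\rH_*(H/Z,V_e)$ are increasing subspaces exhausting the finite dimensional space $\rH_*(H/Z,V)$.

We claim that for $v\in V$, the vector $u_\Sigma v$ is the same for all sufficiently large finite convex $\Sigma\subset X_H$. Granting this, $\lim u_\Sigma$ is a projection onto $V_e$, and it commutes with $H$ because $H$ permutes the $\Sigma$.

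The claim comes from a cancellation argument of Bezrukavnikov, Kazhdan and Varshavsky \cite[\S4]{BKV}. Fix an interior point $o$ of a chamber $C_0$ of $X_H$, and $R>1$ such that the Moy--Prasad group $G_{o,R}$ fixes $v$. For $\Sigma\supset C_0$, sort the facets $F$ of $\Sigma$ according to the chamber $C\supset F$ nearest to $C_0$; it lies in $\Sigma$ by convexity. On an apartment through $C$ and $C_0$, let $\alpha_y$ be the barycentric coordinates attached to the vertices $y$ of $C$. The facets assigned to $C$ are its faces $F$ with $\alpha_y(o)>0$ for all $y\notin F$.

Since $\sum\alpha_y=1$, all but finitely many chambers $C$ have a vertex $x$ with $\alpha_x(o)>R$, and hence another with negative coordinate. The facets assigned to such a $C$ fall into pairs $F$, $F\cup\{x\}$. The group $U_{F\cup\{x\}}$ is generated by its normal subgroup $U_F$ and the affine root groups $U_{\alpha+e}$ with $\alpha|_F=0$ and $\alpha(x)\geq1$. Such an $\alpha$ is non-negative on $C$, so $\alpha(o)=\sum_{y\notin F}\alpha(y)\alpha_y(o)>R$, and $U_{\alpha+e}$ fixes $v$. Hence $p_{F\cup\{x\}}v=p_Fv$, and $C$ contributes $0$ to $u_\Sigma v$.
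\end{proof}

Let $\cA$ be the space of monic polynomials of degree $n$ over $k$ with non-zero constant term. A locally constant function on $\cA$ will be called {\it flat}. Through the reduced characteristic polynomial, it defines a locally constant class function on every inner form $G$. Call $g\in G$ {\it bounded} if the roots of its polynomial all have the same absolute value. Every $G_F$ consists of bounded elements. For $h$ flat, with $h(zg)=\omega(z)h(g)$ for $z\in Z$, put
$$E(h)=\sum_{[K:k]=n}\frac1{|{\rm Aut}(K/k)|}\int_{K^\times/k^\times}|\Delta(t)|\,h(t^2)\,dt.$$
The sum is over isomorphism classes of field extensions. These index the elliptic maximal tori of $G$, whatever $D$ is.

\begin{cor}\label{flat}
Let $V_i$ be finitely many representations like $V$ above, and $b_i\in\C$. If $\sum b_i\Theta_{V_i}=h$ on the bounded regular elements of $G$, then $\sum b_i\,\tilde c(V_i)=E(h)$. If moreover the $\ell(V_i)$ are defined, then $\sum b_i\,\ell(V_i)=0$.
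\end{cor}

\begin{proof}
Characters are locally integrable \cite{HC}, so $\sum b_i\tr(g\mid V_i^{U_F})=\int_{U_F}h(gu)\,du$ for $g\in G_F$. As $G_F/Z$ is compact, this equals $h(g)$ on all of $G_F$ once $e$ is large. Now apply the two propositions and Lemma \ref{kottwitz}.
\end{proof}

\section{\bf A digression on characters}

By a {\it product} we mean a representation $I=\tau_1\times\cdots\times\tau_t$ with $t\geq2$ and each $\tau_j$ in the discrete series.

\begin{prop}\label{decomp}
There are finitely many products $I_i'$ with central character $\omega$, numbers $a_i\in\C$, and a flat function $h$ with $h(zg)=\omega(z)h(g)$, such that
$$\Theta_{\pi'}=h+\sum a_i\Theta_{I_i'}$$
on the bounded regular elements of $G'$.
\end{prop}

For a Levi subgroup $M=\prod\GL_{n_j}(k)$, let $\cA_M$ be the space of tuples of characteristic polynomials, and define flat functions as before. We view class functions on the regular set of $M$ as functions on the regular part of $\cA_M$. For a Levi subgroup $L\subset M$, the map $\cA_L\to\cA_M$ is proper with finite fibers. By van Dijk \cite{vD}, parabolic induction acts on characters by
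\begin{equation}\label{vandijk}
(i_L^M\theta)(g)=\sum_{\gamma}|\Delta_L(\gamma)/\Delta_M(\gamma)|^{1/2}\,\theta(\gamma),
\end{equation}
where $\gamma$ runs over the classes of $L$ contained in the class of $g$. The same formula holds on inner forms and on Lie algebras.

Following Waldspurger's terminology, a class function $\theta$ on the regular set of $M$ is a {\it quasi-character} if for each semisimple $s$, with centralizer $M_s$, the function $Y\mapsto\theta(s\exp Y)$ agrees near $0$ with a linear combination of Fourier transforms of nilpotent orbital integrals on ${\rm Lie}\,M_s$. Characters are quasi-characters by Harish-Chandra \cite{HC}, and flat functions obviously are. The group $M_s$ is a product of general linear groups over extensions of $k$. So by Howe \cite{Ho}, each of these Fourier transforms is induced from a constant function on a Levi subalgebra.

\begin{lemma}\label{quasi}
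Let $\theta$ be a quasi-character of $M$, and let $\Omega\subset\cA_M$ be compact and open.
\begin{enumerate}
\item[(i)] On $\Omega$, $\theta$ is a finite sum $h_M+\sum_{L\neq M}i_L^Mh_L$ with all $h_L$ flat. If $\theta$ vanishes at the regular elliptic points of $\Omega$, one may take $h_M=0$.
\item[(ii)] On $\Omega$, $\theta$ is a finite linear combination of characters induced from discrete series of Levi subgroups of $M$, including $M$ itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $i_L^M$ commutes with multiplication by flat functions on $M$. So we may work near one point of $\Omega$, the image of a semisimple $s$. The nearby regular classes are those of the elements $s\exp Y$, with $Y\in{\rm Lie}\,M_s$ small. A Levi subgroup of $M_s$ is given by a decomposition of $k^n$ into $s$-stable subspaces. It equals $L_s$, where $L\ni s$ is the Levi subgroup of $M$ given by the same decomposition. Let $h_L$ be the characteristic function of a small neighborhood of $s$ in $\cA_L$. For small $Y$, $|\Delta_M(s\exp Y)|$ is a constant multiple of $|\Delta_{{\rm Lie}\,M_s}(Y)|$, and similarly for $L$. Hence by \eqref{vandijk}, $(i_L^Mh_L)(s\exp Y)$ is a non-zero multiple of the function induced from $1$ on ${\rm Lie}\,L_s$. This gives the decomposition near $s$.

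The term with $L=M$ is a constant, and occurs only if $s$ is elliptic. In that case $s$ is a limit of regular elliptic elements, at which the other terms vanish. This gives the second assertion.

(ii) Let $B_j$ be a central division algebra of index $n_j$, and view $h_M$ as a class function on $\prod B_j^\times$. On the compact set lying over $\Omega$, it agrees with a class function of a finite quotient of this group, hence with a combination of irreducible characters. By Theorem \ref{JL}, some combination $\theta_0$ of discrete series characters of $M$ equals $h_M$, and so $\theta$, at the regular elliptic points of $\Omega$. Apply (i) to $\theta-\theta_0$, and use induction on $\dim M$ for the resulting $h_L$ with $L\neq M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
Let $\Omega\subset\cA$ be the compact open set of bounded classes whose determinant has valuation in $[0,n)$. Apply part (i) of the lemma to $\Theta_{\pi'}$, and then part (ii) to each $h_L$ with $L\neq G'$. This gives the identity on $\Omega$, and it remains to adjust the central characters.

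Averaging against $\omega^{-1}$ over the units of $Z$ removes the products whose central character differs from $\omega$ on the units. Each remaining product is the twist of one with central character $\omega$ by $\chi\circ\det$, with $\chi$ unramified. On $\Omega$, the function $\chi\circ\det$ is a linear combination of the $\eta\circ\det$ with $\eta$ unramified and $\eta^n=1$. So we may assume that every $I_i'$ has central character $\omega$. The bounded classes form the open and closed set $\bigsqcup_j\varpi^j\Omega$. Extend $h|_\Omega$ to this set by $\omega$-equivariance, and by $0$ outside it.
\end{proof}

\section{\bf Sign in the induced case}

Let $I=\tau_1\times\cdots\times\tau_t$ be a product on $G$ with central character $\omega$. Put $\kappa(I)=1$ if $t=2$ and $\tau_2\simeq\tau_1^\vee$, and $\kappa(I)=0$ otherwise. Order the factors so that $\tau_1$ belongs to a block $\GL_a(D)$ of least size. Let $P$ be the parabolic subgroup of type $(a,m-a)$, and for real $s$ put
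$$I_s=\Ind_P^G(\rho\otimes\delta_P^s),\qquad\rho=\tau_1\boxtimes(\tau_2\times\cdots\times\tau_t).$$
Then $I_s$ has central character $\omega$, and by \eqref{vandijk} it has the same character as $I$ on bounded elements.

\begin{prop}\label{induced}
For all large $s$:
\begin{enumerate}
\item[(i)] $\tilde c(I_s)=2\kappa(I)$;
\item[(ii)] if $G=G'$, $n$ is even and $\omega=1$, then $\ell(I_s)$ is defined and equals $\kappa(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
View $I_s$ as the space of sections of a sheaf on the Grassmannian of $a$-dimensional subspaces $W\subset D^m$. In case (i), filter $I_s\otimes I_s$ by the $G$-orbits of pairs $(W,W')$. In case (ii), filter $I_s$ by the $H$-orbits of subspaces $W$, and put $W'=\epsilon W$. There are finitely many orbits. One with stabilizer $S$ and fiber $\cF$ contributes $\rH_*(S/Z,\cF\otimes\delta_S^{-1})$. As in \cite{BD}, we first show that only an open orbit can contribute.

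Suppose $W$ and $W'$ are not complementary. Then one of $W\cap W'$ and $W+W'$ is a non-zero proper subspace $W_0$. Let $U=1+\Hom(D^m/W_0,W_0)$. According as $W_0$ is the intersection or the sum, $U$ maps onto
\begin{gather*}
\Hom(W/W_0,W_0)\times\Hom(W'/W_0,W_0),\quad\text{or}\\
\Hom(D^m/W_0,W_0/W)\times\Hom(D^m/W_0,W_0/W').
\end{gather*}
In case (ii), replace $U$ by $U\cap H$. This still maps onto the first factor, since $\epsilon$ interchanges the two. Thus $U$ is normal in $S$, and $\cF_U$ is a tensor product of two Jacquet modules of twists of $\rho$ in case (i), and a single one in case (ii).

Let $z$ act by $\varpi$ on $W_0$ and by $1$ on a complement, chosen $\epsilon$-stable in case (ii). Then $z$ lies in $S$ and is central modulo $U$. As the Jacquet modules have finite length, the operator $z$ on $\cF_U\otimes\delta_S^{-1}$ satisfies a non-zero polynomial. It depends on $s$ only through a factor $q^{-bs}$ with $b>0$. So $z-1$ is invertible for large $s$, and the orbit has no homology.

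Complementary pairs exist only if $m=2a$, which forces $t=2$. They then form a single open orbit. In case (ii), $W$ is the graph of an isomorphism between the eigenspaces of $\epsilon$, and $S$ is a diagonal $\GL_a(k)$. The homology is $\rH_*({\rm PGL}_a(k),\tau_1\otimes\tau_2)$, and (ii) follows from Theorem \ref{meyer}.

In case (i), $S$ is $M=\GL_a(D)\times\GL_a(D)$, and the modulus characters cancel. The homology is $\rH_*(M/Z,\rho\otimes\rho^w)$, where $w$ interchanges the two blocks. The involution $\iota$ acts through $w$ on $M$ together with the interchange of the two copies of $\rho$. The homology vanishes unless $Z_M$ acts trivially on $\rho\otimes\rho^w$. If it does, Theorem \ref{meyer} and the Hochschild--Serre spectral sequence identify the homology with
$$(\rho\otimes\rho^w)_M\otimes\rH_*(Z_M/Z,\C).$$
The first factor is $0$ unless $\tau_2\simeq\tau_1^\vee$. In that case it is a line fixed by $\iota$, because the invariant form
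$$(u_1\otimes u_2,\ v_1\otimes v_2)\longmapsto\langle u_1,v_2\rangle\langle v_1,u_2\rangle$$
is symmetric. The group $Z_M/Z\simeq k^\times$ has one-dimensional homology in degrees $0$ and $1$, and no other. Since $w$ inverts this group, it acts there by $+1$ and $-1$ respectively. The alternating trace is $2$.
\end{proof}

\section{\bf Linear periods of the discrete series}

\begin{prop}\label{vanishing}
Suppose $n=2l$ and $\omega=1$. Then $\rH_i(H/Z,\pi')=0$ for $i>0$, and $\ell(\pi')=\dim\Hom_H(\pi',\C)\leq1$.
\end{prop}

\begin{proof}
We first restrict to the mirabolic subgroup, as Matringe does in degree $0$ \cite[\S3]{Mat}. Embed $\GL_j(k)$ in the upper left corner of $G'$, and let $P_j=\GL_{j-1}(k)\ltimes N_j$ be its mirabolic subgroup. Put
$$H_j=H\cap\GL_j(k),\qquad S_j=H\cap P_j=H_{j-1}\ltimes(H\cap N_j).$$
Let $\nu_i$ be the character $|\det|$ of the block of $H$ which contains the index $i$. Then $\delta_{S_j}=\nu_j$. We claim that
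\begin{equation}\label{mirabolic}
\rH_*(S_n,\pi'\otimes\chi)=\C,\ \text{ in degree }0,\qquad\text{for }\chi=1\text{ and }\chi=\nu_n^{-1}.
\end{equation}

Put $\pi_n=\pi'$ and $\pi_{j-1}=(\pi_j)_{N_j,\psi}$, without normalization, where $\psi$ is a non-trivial character of the entry $(j-1,j)$. Thus $\pi_j$ is a representation of $P_j$. The non-trivial characters of $N_j/(H\cap N_j)$ form the $H_{j-1}$-orbit of $\psi$, whose stabilizer is $S_{j-1}$. As in \cite[\S5]{BZ}, this gives an exact sequence
$$0\to\ind_{S_{j-1}}^{H_{j-1}}\pi_{j-1}\to(\pi_j)_{H\cap N_j}\to(\pi_j)_{N_j}\to0\qquad(2\leq j\leq n).$$
Twist it by $\chi_j=\chi\prod_{i=j}^{n-1}\nu_i^{-1}$. Put $d=j-1$, and let $z$ be the scalar $\varpi$ of $\GL_d(k)$, which is central in $H_d$. The module $(\pi_j)_{N_j}$ is a quotient of the unnormalized Jacquet module of $\pi'$ of type $(d,n-d)$. By Casselman's criterion for square integrability \cite[III.1.1]{Wa}, the eigenvalues of $z$ on it have absolute value less than $q^{-d(n-d)/2}$. On the other hand,
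$$\log_q\chi_j(z)\ \leq\ \#\{(a,i):1\leq a\leq d<i\leq n,\ a\equiv i\bmod2\}\ =\ \lfloor d(n-d)/2\rfloor.$$
So $z-1$ is invertible on $(\pi_j)_{N_j}\otimes\chi_j$, which therefore has no $H_d$-homology. Shapiro's lemma now gives
$$\rH_*(S_j,\pi_j\otimes\chi_j)=\rH_*(S_{j-1},\pi_{j-1}\otimes\chi_{j-1}).$$
Finally, $S_1$ is trivial, and $\pi_1$ is a line since $\pi'$ has a unique Whittaker model. This proves \eqref{mirabolic}.

The group $S_n$ maps isomorphically onto a parabolic subgroup of $H/Z$ with quotient $\mathbb P^{l-1}(k)$. Put $J=C^\infty(\mathbb P^{l-1}(k))$, and abbreviate $\rH_i(H/Z,\pi'\otimes A)$ to $\rH_i[A]$. By Shapiro's lemma, \eqref{mirabolic} says that $\rH_*[J]$ and $\rH_*[J^\vee]$ are both $\C$, in degree $0$. We have exact sequences
$$0\to\C\to J\to Q\to0,\qquad0\to Q^\vee\to J^\vee\to\C\to0,$$
where $Q$ is irreducible \cite{Ze}, or zero if $l=1$. By the theorem of Gelfand and Kazhdan \cite[\S7]{BZ}, the automorphism $g\mapsto{}^tg^{-1}$, which preserves $H$, carries $Q$ to $Q^\vee$ and $\pi'$ to $\pi'^\vee\simeq\pi'$. Hence for $i\geq1$,
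$$\rH_i[\C]\simeq\rH_{i+1}[Q]\simeq\rH_{i+1}[Q^\vee]\simeq\rH_{i+2}[\C].$$
These groups vanish for $i>\dim X_H$, and so for all $i\geq1$. Lastly, $\rH_0[\C]$ is a quotient of $\rH_0[J^\vee]=\C$, and its dual is $\Hom_H(\pi',\C)$.
\end{proof}

\section{\bf Proof of Theorem A}

Take the decomposition of Proposition \ref{decomp}, and put
$$E=E(h),\qquad N=\sum a_i\,\kappa(I_i').$$
If all the block sizes of $I_i'$ are divisible by $r$, let $I_i$ be the product on $G$ of the Jacquet--Langlands transfers of its factors. Otherwise put $I_i=0$ and $\kappa(I_i)=0$. In the latter case, \eqref{vandijk} shows that $\Theta_{I_i'}$ vanishes on the regular classes coming from $G$, since all irreducible factors of their polynomials have degree divisible by $r$. By \eqref{vandijk} and Theorem \ref{JL},
$$\Theta_\pi-\sum a_i\Theta_{I_i}=(-1)^{n-m}h$$
on the bounded regular elements of $G$. Replace each product by its deformation of section 4, with $s$ large; the identity is unaffected. Corollary \ref{flat} and Proposition \ref{induced}(i) then give
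\begin{equation}\label{main}
c(\pi)=(-1)^{n-m}E+2\sum a_i\,\kappa(I_i).
\end{equation}
If $m$ is odd, every $\kappa(I_i)$ is $0$. If $m$ is even, then $r$ divides $n/2$, so $\kappa(I_i)=\kappa(I_i')$ for all $i$.

Now $c(\pi')=1$. Indeed, some compact open subgroup fixes exactly a line in $\pi'$ \cite{JPSS}, and the invariant form is non-degenerate on that line. So \eqref{main}, applied to $G'$ itself, reads
$$E+2N=1.$$

Next we show that $N=1$ if $\sigma$ is symplectic, and $N=0$ otherwise. If $n$ is odd or $\omega\neq1$, then $\sigma$ is not symplectic, and no $I_i'$ has the form $\tau\times\tau^\vee$. If $n$ is even and $\omega=1$, then Corollary \ref{flat}, with Propositions \ref{induced}(ii) and \ref{vanishing}, gives
$$N=\ell(\pi')=\dim\Hom_H(\pi',\C)\in\{0,1\},$$
and Theorem \ref{linear} applies. In every case, therefore, $E=1-2N=c(\sigma)$.

Substituting in \eqref{main}, we get $c(\pi)=(-1)^{n-m}c(\sigma)$ for $m$ odd, and $c(\pi)=E+2N=1$ for $m$ even. This is Theorem A for non-archimedean $k$.

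\medskip

If $k$ is archimedean, then either $n=1$ and both signs are $+1$, or $k=\R$ and $n=2$. For $G=\GL_2(\R)$, the lowest ${\rm O}(2)$-type of $\pi$ is orthogonal and has multiplicity one, so $c(\pi)=1$. For $G=\mathbb H^\times=\R_{>0}\times{\rm SU}(2)$, a selfdual $\pi$ is trivial on $\R_{>0}$ and is a symmetric power of the standard representation of ${\rm SU}(2)$. It is therefore orthogonal exactly when its central character is trivial. This means that $\det\sigma=1$, which in dimension $2$ means that $\sigma$ is symplectic. \qed

\end{document}
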